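\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\frakH}{\mathfrak H}
\newcommand{\vs}{\varrho_\star}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the characterization\\ of the quantum Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duboscq and Pinaud characterized the operator that minimizes the quantum free energy on $\R^d$ when the particle density is prescribed at every point. It has full rank, and its eigenvalues and eigenvectors solve a self-consistent eigenvalue problem. We give a short proof of their theorem under the same hypotheses. One perturbation of the minimizer and the inequality $\log x\le x-1$ yield a lower bound on the self-consistent quadratic form. The rank property is read off this bound, and a sum rule turns the bound into the Euler--Lagrange equations. The proof needs no regularized minimization problem, no extraction of convergent subsequences, and no differentiation of the entropy.
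\end{abstract}

\section{Introduction}

We study the minimizer of the free energy
\[
F(\varrho)=\Tr(-\Delta\varrho)+\Tr(\varrho\log\varrho-\varrho)
\]
among the nonnegative trace class operators on $L^2(\R^d)$, $d\ge1$, whose local density (formally, the diagonal of the integral kernel) is a given function $n\ge0$. Minimizers of this kind are the local equilibria in the moment closure of Degond and Ringhofer \cite{DR}. The one considered here underlies the quantum drift-diffusion model \cite{DMR}.

M\'ehats and Pinaud \cite{MP2} proved that there is exactly one minimizer $\vs$ when
\begin{equation}\label{hyp}
\sqrt n\in H^1(\R^d),\qquad \int_{\R^d}n\,dx=1,\qquad n\log n\in L^1(\R^d).
\end{equation}
Formally, $\vs$ is a quantum Maxwellian,
\begin{equation}\label{maxw}
\vs=\exp\big(-(-\Delta+A)\big),
\end{equation}
where the Lagrange multiplier $A$ is a potential that depends on $\vs$. For positive $H^1$ densities on the one-dimensional torus, \eqref{maxw} was justified in \cite{MP1} with $A\in H^{-1}$; see \cite{SPRLG} for a many-body counterpart. On $\R^d$, the conditions \eqref{hyp} give too little control on $A$ for the usual constructions of Schr\"odinger operators. Duboscq and Pinaud \cite{DP1} nevertheless gave a meaning to \eqref{maxw} through a quadratic form $\calQ_\star$. Their result is Theorem \ref{main} below.

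Their proof, the only one we know of, has three stages. They show by contradiction that $\vs$ has full rank. They then minimize a regularized free energy, derive its Euler--Lagrange equations from two-sided perturbations, and remove the regularization by proving that the minimizers, their energies and entropies, and their eigenvectors converge. Finally, they use the regularized minimizers again, with truncated test functions, to obtain the inequality $\calQ_\star\ge-\log\vs$. Their later work \cite{DP2}, which adds current and energy constraints in one dimension, also relies on regularized minimizers and on two types of perturbations.

Our purpose is to show that the inequality $\calQ_\star\ge-\log\vs$ has a direct and elementary proof, and that the whole theorem follows from it in a few lines. We keep from \cite{DP1} the form $\calQ_\star$, the perturbation \eqref{pert} and the computation of its kinetic energy, the statement of the inequality, and the concluding step in Section \ref{secconc}. Full rank is also deduced from a one-sided inequality in \cite{DP2}. The new points are the entropy bound of Lemma \ref{lemS}, which makes the regularized problem unnecessary, and the use of the sum rule \eqref{sumrule}, which replaces the two-sided perturbations.

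Section \ref{secmain} contains the statement. The theorem is deduced from two lemmas in Section \ref{secproof}, and these are proved in Section \ref{seclem}.

\section{Main result}\label{secmain}

\paragraph{Notation.}
The inner product $(\cdot,\cdot)$ of $L^2(\R^d)$ is antilinear in its first argument, $\|\cdot\|$ is the associated norm, and $P_\chi=|\chi\rangle\langle\chi|$. Functions are identified with multiplication operators. A density operator is a nonnegative trace class operator $\varrho$. Its local density $n[\varrho]$ and its kinetic energy $E(\varrho)\in[0,\infty]$ are defined by
\[
\int n[\varrho]f\,dx=\Tr(\varrho f)\quad\text{for all } f\in L^\infty,\qquad
E(\varrho)=\Tr\big(\sqrt{-\Delta}\,\varrho\,\sqrt{-\Delta}\big).
\]
If $\varrho=\sum_jP_{\chi_j}$ with $\sum_j\|\chi_j\|^2<\infty$, then, whether or not the $\chi_j$ are orthogonal,
\begin{equation}\label{decomp}
n[\varrho]=\sum_j|\chi_j|^2,\qquad E(\varrho)=\sum_j\|\nabla\chi_j\|^2 ,
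\end{equation}
where $\|\nabla\chi\|=\infty$ if $\chi\notin H^1$. Indeed, $\Tr(\varrho B)=\sum_j(\chi_j,B\chi_j)$ for bounded $B$, and one takes $B=f$, or $B=\min(-\Delta,N)$ with $N\to\infty$.

\paragraph{Setting of the problem.}
Let $n\ge0$ satisfy \eqref{hyp}, and let $\calA$ be the set of density operators with $E(\varrho)<\infty$ and $n[\varrho]=n$. They all have trace one, so that
\[
F(\varrho)=E(\varrho)+\Tr(\varrho\log\varrho)-1,\qquad \varrho\in\calA .
\]
By \cite{MP2}, the infimum of $F$ on $\calA$ is finite and is attained at a unique operator $\vs$. This result defines the object of the theorem, and it is the only one about the minimization problem that we use.

Let $\Omega=\{n>0\}$, and view $L^2(\Omega)$ as the space of functions in $L^2(\R^d)$ that vanish a.e.\ outside $\Omega$. By \eqref{decomp}, every $\varrho\in\calA$ vanishes on $L^2(\Omega)^\perp$, and we regard it as an operator on $L^2(\Omega)$. In particular, $\vs$ can have full rank in $L^2(\R^d)$ only if $n>0$ a.e. This condition is implicit in \cite{DP1}, and the reader may assume it and take $\Omega=\R^d$. In general, integrals and pointwise relations below are understood on $\Omega$. Nothing is lost, since the gradient of an $H^1$ function vanishes a.e.\ on the zero set of that function.

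Let $\{\phi_p\}_{p\in\N}$ be any orthonormal basis of $L^2(\Omega)$ with $\vs\phi_p=\rho_p\phi_p$. The local kinetic energy and the local entropy of $\vs$ are
\[
k=\sum_{\rho_p>0}\rho_p|\nabla\phi_p|^2,\qquad
s=-n[\vs\log\vs]=-\sum_{\rho_p>0}\rho_p\log(\rho_p)|\phi_p|^2 .
\]
Both are nonnegative, and both are integrable because $E(\vs)$ and $F(\vs)$ are finite. Following \cite{DP1}, set
\[
V_\star=\frac{|\nabla\sqrt n|^2+s}{n},\qquad
H^1_\star=\Big\{u\in H^1(\R^d)\cap L^2(\Omega):\ \int V_\star|u|^2dx<\infty\Big\}.
\]
The expression $\sqrt n\,\nabla(u/\sqrt n)$ stands for
\[
Du=\nabla u-\frac{\nabla\sqrt n}{\sqrt n}\,u ,
\]
which is square integrable when $u\in H^1_\star$. The self-consistent form is
\[
\calQ_\star(u,v)=\int\overline{Du}\cdot Dv\,dx+\int\Big(V_\star-\frac kn\Big)\overline u\,v\,dx,
\qquad u,v\in H^1_\star,
\]
and $\calQ_\star(u)=\calQ_\star(u,u)$. The convergence of the last integral is part of the theorem. Once all the $\rho_p$ are known to be positive, we arrange them in nonincreasing order and define
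\[
(u,v)_\frakH=-\sum_{p\in\N}\log(\rho_p)\,\overline{(\phi_p,u)}\,(\phi_p,v)
\]
on the space $\frakH$ of those $u\in L^2(\Omega)$ for which $\|u\|_\frakH^2=(u,u)_\frakH$ is finite. This is the closed form of the self-adjoint operator $-\log\vs$.

\begin{theorem}[{\cite[Theorem 2.1]{DP1}}]\label{main}
Assume \eqref{hyp}. Then $\rho_p>0$ for all $p\in\N$, the form $\calQ_\star$ is well defined on $H^1_\star$, and
\[
S:=\operatorname{span}\{\phi_p:\ p\in\N\}\subset H^1_\star\subset\frakH .
\]
For every $p\in\N$,
\begin{equation}\label{minp}
-\log\rho_p=\min_{\varphi\in\calK_p}\calQ_\star(\varphi)=\calQ_\star(\phi_p),
\end{equation}
where $\calK_p=\{\varphi\in H^1_\star:\ \|\varphi\|=1,\ (\phi_q,\varphi)=0\text{ for all }q<p\}$. The restriction $\calQ_{\star,S}$ of $\calQ_\star$ to $S$ is densely defined and closable, and $-\log\vs$ is the unique self-adjoint operator associated with its closure.
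\end{theorem}

The proof applies to every choice of the eigenbasis, and it gives the eigenvalue equation against all test functions in $H^1_\star$; see \eqref{EL}. It does not decide whether $\calQ_\star$ is closed on $H^1_\star$, a question left open in \cite{DP1}.

\paragraph{Strategy of proof.}
We add $tP_\varphi$ to $\vs$, with $t>0$, and restore the density by multiplying on both sides by a function. Instead of differentiating the free energy of the resulting operator, we bound it from above for each $t$. Letting $t\to0$ gives $\calQ_\star\ge-\log\vs$ on $H^1_\star$. The left side is finite on a dense set, so $\vs$ has no kernel. The two sides have the same average in the state $\vs$, so they agree on every $\phi_p$.

The underlying devices are classical. The kinetic bound comes from the computation behind the Hoffmann-Ostenhof inequality \cite{HO}. The entropy bound uses a tangent line, as in the proof of Klein's inequality (see \cite{Wehrl}). The passage from inequality to equality is the complementary slackness argument of convex optimization.

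\section{Proof of Theorem \ref{main}}\label{secproof}

We write
\[
r=\sqrt n,\qquad \psi_p=\sqrt{\rho_p}\,\phi_p\in H^1(\R^d),\qquad \kappa=k-|\nabla r|^2 ,
\]
so that $\sum_p|\psi_p|^2=n$ and $V_\star-k/n=(s-\kappa)/n$.

Let $\sigma$ be a density operator of trace one on $L^2(\Omega)$, with orthonormal eigenbasis $\{e_j\}$ and eigenvalues $\mu_j\in[0,1]$. For $v\in L^2(\Omega)$, set
\begin{equation}\label{defL}
L(\sigma,v)=\sum_j(-\log\mu_j)\,|(e_j,v)|^2=\sup_{\eta>0}\big(v,-\log(\sigma+\eta)\,v\big)\in[0,\infty],
\end{equation}
with the conventions $-\log0=\infty$ and $\infty\cdot0=0$. The second equality follows from monotone convergence. For fixed $\eta$, the function $\log(\cdot+\eta)$ is a uniform limit of polynomials on $[0,1]$, so the expression under the supremum is continuous in $(\sigma,v)$ for the operator norm and the $L^2$ norm. Hence $L$ is lower semicontinuous.

\subsection{Preliminary results}

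Fix $\varphi\in H^1_\star$. For $t>0$, define
\begin{equation}\label{pert}
a_t=\sqrt{\frac{n}{n+t|\varphi|^2}},\qquad
\varrho_t=a_t(\vs+tP_\varphi)a_t=\sum_pP_{a_t\psi_p}+tP_{a_t\varphi}.
\end{equation}
By \eqref{decomp}, $n[\varrho_t]=n$. Moreover, $0<a_t\le1$ and
\begin{equation}\label{oneminus}
1-a_t^2=t\,a_t^2\,\frac{|\varphi|^2}{n}.
\end{equation}
In particular, the integrals in the next two lemmas are finite. The lemmas are proved in Section \ref{seclem}.

\begin{lemma}\label{lemE}
We have $\kappa=\sum_p|D\psi_p|^2\ge0$. For $t>0$, the operator $\varrho_t$ belongs to $\calA$, and
\[
E(\varrho_t)-E(\vs)\le t\int a_t^2\Big(|D\varphi|^2-\frac\kappa n|\varphi|^2\Big)dx .
\]
\end{lemma}

\begin{lemma}\label{lemS}
For $t>0$,
\[
\Tr(\varrho_t\log\varrho_t)-\Tr(\vs\log\vs)\le t\int a_t^2\,\frac sn\,|\varphi|^2dx-t\,L(\varrho_t,a_t\varphi).
\]
\end{lemma}

Minimality is used only in the following proposition, which corresponds to \cite[Proposition 3.9]{DP1}.

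\begin{proposition}\label{key}
For every $\varphi\in H^1_\star$,
\begin{equation}\label{keyineq}
L(\vs,\varphi)+\int\frac\kappa n|\varphi|^2dx\le\int\Big(|D\varphi|^2+\frac sn|\varphi|^2\Big)dx<\infty .
\end{equation}
Consequently, $\calQ_\star$ is well defined on $H^1_\star$, and $L(\vs,\varphi)\le\calQ_\star(\varphi)$.
\end{proposition}

\begin{proof}
Add the inequalities of the two lemmas, use $F(\varrho_t)\ge F(\vs)$ and $a_t\le1$, and divide by $t$. This gives
\[
L(\varrho_t,a_t\varphi)+\int a_t^2\,\frac\kappa n|\varphi|^2dx\le\int\Big(|D\varphi|^2+\frac sn|\varphi|^2\Big)dx ,
\]
and the right side is finite by the definition of $H^1_\star$. As $t$ decreases to $0$, the function $a_t$ increases to $1$. Thus $a_t\to1$ strongly as an operator on $L^2(\Omega)$, and $a_t\varphi\to\varphi$. Since $\vs$ is compact, $\varrho_t\to\vs$ in operator norm. We obtain \eqref{keyineq} by lower semicontinuity for the first term and by monotone convergence for the second.
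\end{proof}

\subsection{The minimizer is full rank}

If $u\in H^1(\R^d)$ and $|u|\le Cr$, then $V_\star|u|^2\le C^2(|\nabla r|^2+s)$ is integrable. Hence
\begin{equation}\label{member}
\psi_p\in H^1_\star\quad\text{for all }p,\qquad fr\in H^1_\star\quad\text{for all }f\in C_c^\infty(\R^d).
\end{equation}
Suppose that $\rho_p=0$ for some $p$. By Proposition \ref{key}, $L(\vs,fr)$ is finite, so \eqref{defL} forces $(\phi_p,fr)=0$ for every $f\in C_c^\infty(\R^d)$. Then $r\phi_p=0$ a.e., which is impossible for a unit vector of $L^2(\Omega)$.

All the $\rho_p$ are therefore positive, and $L(\vs,\cdot)=\|\cdot\|_\frakH^2$. Now \eqref{member} and Proposition \ref{key} show that $S\subset H^1_\star\subset\frakH$, and that the Hermitian form
\[
\calR(u,v)=\calQ_\star(u,v)-(u,v)_\frakH
\]
is nonnegative on $H^1_\star$.

\subsection{Euler--Lagrange equations}

Since $\sum_p|D\psi_p|^2=\kappa$ and $\sum_p|\psi_p|^2=n$, with $\kappa$ and $s$ nonnegative and integrable, we have the sum rule
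\begin{equation}\label{sumrule}
\sum_p\calQ_\star(\psi_p)=\int\kappa\,dx+\int(s-\kappa)\,dx=-\sum_p\rho_p\log\rho_p=\sum_p\|\psi_p\|_\frakH^2 .
\end{equation}
In other words, $\sum_p\rho_p\,\calR(\phi_p,\phi_p)=0$. The terms are nonnegative and $\rho_p>0$, so $\calR(\phi_p,\phi_p)=0$ for every $p$. The Cauchy--Schwarz inequality for $\calR$ gives $\calR(\phi_p,v)=0$, that is,
\begin{equation}\label{EL}
\calQ_\star(\phi_p,v)=-\log(\rho_p)\,(\phi_p,v),\qquad p\in\N,\quad v\in H^1_\star .
\end{equation}

\subsection{Conclusion}\label{secconc}

If $\varphi\in\calK_p$, only the $\phi_q$ with $q\ge p$ appear in the expansion of $\varphi$, and therefore
\[
\calQ_\star(\varphi)\ge\|\varphi\|_\frakH^2\ge-\log\rho_p .
\]
By \eqref{EL}, equality holds at $\phi_p\in\calK_p$. This proves \eqref{minp}.

By \eqref{EL} again, $\calQ_{\star,S}$ is the restriction to $S$ of the closed form $(\cdot,\cdot)_\frakH$ of $-\log\vs$. The space $S$ is dense in $L^2(\Omega)$. It is also a core for this form, since the eigenfunction expansion of any $u\in\frakH$ converges to $u$ both in $L^2$ and in $\frakH$. Hence $\calQ_{\star,S}$ is closable, with closure $(\cdot,\cdot)_\frakH$. A densely defined, closed, nonnegative form is associated with exactly one self-adjoint operator \cite[Theorem VIII.15]{RS}, which here is $-\log\vs$. \qed

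\section{Proofs of the lemmas}\label{seclem}

In this section $t$ is fixed, and we write $a=a_t$.

\subsection{Proof of Lemma \ref{lemE}}

We allow $t=0$ for the moment. Let $\{\chi_j\}$ be the family made of all the $\psi_p$ and of $\sqrt t\,\varphi$, and set
\[
m=\Big(\sum_j|\chi_j|^2\Big)^{1/2}=\sqrt{r^2+t|\varphi|^2},\qquad K=\sum_j|\nabla\chi_j|^2\in L^1 .
\]
Then $a=r/m$. The function $m$ belongs to $H^1(\R^d)$, as the Euclidean norm of the $H^1$ map $(r,\sqrt t\,\varphi)$. The series $m^2=\sum_j|\chi_j|^2$ converges in $W^{1,1}$, so $m\nabla m=\sum_j\operatorname{Re}(\overline{\chi_j}\,\nabla\chi_j)$. Expanding the squares, we find that for any real vector field $b$,
\begin{equation}\label{square}
\sum_j|\nabla\chi_j-b\chi_j|^2=K-|\nabla m|^2+|\nabla m-bm|^2\qquad\text{a.e.}
\end{equation}

First take $b=\nabla r/r$. For $t=0$ we have $m=r$ and $K=k$, and \eqref{square} reads $\sum_p|D\psi_p|^2=\kappa$. For $t>0$ it then gives
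\begin{equation}\label{Kbound}
K-|\nabla m|^2\le\kappa+t|D\varphi|^2 .
\end{equation}

Next take $b=\nabla m/m-\nabla r/r$. The function $a\chi_j$, extended by zero outside $\Omega$, belongs to $H^1(\R^d)$, and
\[
\nabla(a\chi_j)=a\,(\nabla\chi_j-b\chi_j).
\]
To check this, apply the product and chain rules to $r\chi_j/(m+\delta)$, with $\delta>0$. Since $r\le m$ and $|\chi_j|\le m$, the gradient is bounded by $|\nabla r|+|\nabla\chi_j|+|\nabla m|\in L^2$, and one lets $\delta\to0$ by dominated convergence.

For this choice of $b$ we have $a(\nabla m-bm)=\nabla r$. Thus \eqref{square} and \eqref{Kbound} yield
\[
\sum_j|\nabla(a\chi_j)|^2=|\nabla r|^2+a^2\big(K-|\nabla m|^2\big)\le k-(1-a^2)\kappa+t\,a^2|D\varphi|^2 .
\]
The right side is integrable, so $\varrho_t\in\calA$ by \eqref{decomp}. Integrating, and using $\int k\,dx=E(\vs)$ and \eqref{oneminus}, we obtain the stated bound. \qed

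\subsection{Proof of Lemma \ref{lemS}}

Let $\{e_j\}$ be an orthonormal eigenbasis of $\varrho_t$, with eigenvalues $\mu_j$. Sums over $p$ are restricted here to the indices with $\rho_p>0$. By \eqref{pert},
\[
\mu_j=\sum_p|(e_j,a\psi_p)|^2+t\,|(e_j,a\varphi)|^2 .
\]
Multiply by $-\log\mu_j\ge0$ and sum over $j$. All terms are nonnegative, so
\begin{equation}\label{split}
-\Tr(\varrho_t\log\varrho_t)=\sum_pL(\varrho_t,a\psi_p)+t\,L(\varrho_t,a\varphi).
\end{equation}
The inequality $\log x\le x-1$ gives $-\log\mu_j\ge1-\log\rho_p-\mu_j/\rho_p$. Inserting this in the definition of $L$, we get
\[
L(\varrho_t,a\psi_p)\ge(1-\log\rho_p)\,\|a\psi_p\|^2-(\phi_p,a\varrho_ta\,\phi_p).
\]
Now sum over $p$. The first terms on the right add up to $\int a^2(n+s)\,dx$. Since the $\phi_p$ are orthonormal and $n[\varrho_t]=n$,
\[
\sum_p(\phi_p,a\varrho_ta\,\phi_p)\le\Tr(a\varrho_ta)=\int a^2n\,dx .
\]
The two integrals of $a^2n$ cancel, and \eqref{split} becomes
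\[
-\Tr(\varrho_t\log\varrho_t)\ge\int a^2s\,dx+t\,L(\varrho_t,a\varphi).
\]
The lemma follows from $-\Tr(\vs\log\vs)=\int s\,dx$ and \eqref{oneminus}. \qed

\end{document}
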